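\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\calP{{\mathcal P}}\def\calQ{{\mathcal Q}}\def\calO{{\mathcal O}}
\def\calB{{\mathcal B}}\def\calM{{\mathcal M}}\def\calS{{\mathcal S}}
\def\bfk{{\mathbf k}}\def\bbQ{{\mathbb Q}}\def\pa{\partial}\def\ot{\otimes}
\def\id{{\rm id}}\def\sk{{\rm sk}}\def\sh{{\rm sh}}\def\code{{\rm code}}
\def\comb{{\sf C}}\def\card{{\rm card}}\def\pr{{\rm pr}}

\title[$n$-ary algebras and Thompson's group]
{Minimal models of operads for $n$-ary algebras and Thompson's group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
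We study minimal models of non-symmetric operads generated by a single
$n$-ary operation. For all large $n$ we prove that the minimal model
for a generic relation of large weight has just two generators. We
also prove that every finitely generated operad embeds, after a
dilation of arities, into an operad with one $n$-ary generator whose
minimal model has the same generators in positive degrees. The proofs
use the recently established non-amenability of Thompson's group $F$.
We show that, conversely, each of these statements implies that $F$ is
not amenable.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

We ask which minimal models occur among operads for $n$-ary algebras,
that is, among quotients of the free non-$\Sigma$ operad $\Gamma(\mu)$
on one operation of arity $n$. The question comes from the work of
Markl and Remm~\cite{MR}. The operad with the relation
$\sum_i\mu\circ_i\mu=0$ would be Koszul exactly if its minimal model
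had two generators, one for the operation and one for the relation.
They excluded this for $n\le7$ by showing that the inverse of
$t-t^n+t^{2n-1}$ has a negative coefficient. This obstruction
disappears for $n=8$, and yet the operad is never Koszul, as Dotsenko,
Markl and Remm proved in~\cite{DMR}.

Is there {\em any\/} relation for a single operation, quadratic or not,
for which the minimal model stops after two generators? Such relations
are called {\em inert\/}. For two operations, $\mu'\circ_1\mu''$ is an
obvious relation without syzygies. For one operation every monomial
overlaps with itself, and we know of no example in the literature. We
prove that the question is equivalent to the amenability problem for
Thompson's group $F$, which was solved in September 2026~\cite{OAI}.
It follows that inert relations exist for all large $n$. With their
help we show that the minimal models of operads with one operation are
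as diverse as those of all finitely generated operads.

In {\em Section~\ref{s:inert}\/} we establish general properties of
inert relations. In {\em Section~\ref{s:codes}\/} we turn the
non-amenability of $F$ into a way of writing messages on binary trees,
so that they remain legible after arbitrary trees are grafted to the
leaves. {\em Section~\ref{s:construction}\/} is the core of the paper.
It contains the construction of inert relations.

The main results are in {\em Section~\ref{s:models}\/}.
Theorem~\ref{t:generic} says that generic relations of large weight are
inert. In particular, a generic relation of large arity $N$ defines an
operad whose Poincar\'e series is the inverse of $t-t^n+t^N$.
Theorem~\ref{t:universal} is the embedding theorem announced in the
abstract. In {\em Section~\ref{s:converse}\/} we prove that one inert
relation, for any $n\ge2$, already forces $F$ to be non-amenable. Our
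construction requires both $n$ and the weight to be large, so it does
not decide whether a {\em quadratic\/} inert relation exists. This and
other questions are collected in {\em Section~\ref{s:open}\/}.

Several ideas used below come from elsewhere. Inert, or strongly free,
sets in associative and Lie algebras are due to Anick~\cite{A} and to
Halperin and Lemaire~\cite{HL}, and Section~\ref{s:inert} adapts their
theory. Golod--Shafarevich estimates and Poincar\'e series of finitely
presented operads were studied in~\cite{P,KP}. Amenability of $F$ was
expressed in terms of colorings of binary trees by Moore~\cite{Mo}.
The principle that nearly disjoint supports give lower bounds in the
$\ell^1$-norm is familiar from the theory of expanders~\cite{BGIKS}.
The dimension count in Section~\ref{s:converse} is Tamari's proof of
the Ore condition for amenable groups, see Kielak's appendix
to~\cite{B}.

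\noindent
{\bf Conventions.} The ground field $\bfk$ has characteristic zero.
Operads are non-$\Sigma$, finite-dimensional in each arity, and satisfy
$\calP(0)=0$, $\calP(1)=\bfk$. Tensoring with the regular
representations gives the symmetric operads considered in~\cite{MR}.
Operads not called dg are concentrated in degree $0$, and
$g_\calP(t):=\sum_a\dim\calP(a)\,t^a$. The {\em minimal model\/} of
$\calP$ is a dg-operad $(\Gamma(E),\pa)$ with decomposable differential
and a homology isomorphism to $\calP$. It is unique up to
isomorphism~\cite[II.3.10]{MSS}, and we write $E_d^\calP(a)$ for its
space of generators of degree $d$ and arity $a$. Trees are finite,
planar and rooted. We put $m:=n-1$, so an $n$-ary tree of
{\em weight\/} $w$, i.e.~with $w$ vertices, has $wm+1$ leaves.

\section{Inert relations}
\label{s:inert}

Let $X$ be a finite set of operations of degree $0$ and arities $\ge2$.
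Consider a family $(\rho_y)_{y\in Y}$ of decomposable elements
$\rho_y\in\Gamma(X)(N_y)$, with finitely many members in each arity.

\begin{definition}
The family $(\rho_y)_{y\in Y}$ is {\em inert\/} if the dg-operad
\[
\big(\Gamma(X,\nu),\pa\big),\qquad \nu=(\nu_y)_{y\in Y},\quad
\deg\nu_y=1,\quad \pa\nu_y=\rho_y,
\]
has no homology in positive degrees.
\end{definition}

This dg-operad is then the minimal model of $\Gamma(X)/(\rho_y)$. So a
finitely generated operad $\calP$ has an inert family of defining
relations if and only if $E^\calP_d=0$ for all $d\ge2$.

Suppose that $X=\{\mu\}$, with $\mu$ of arity $n$, and put
$\calP:=\Gamma(\mu)/(\rho_y)$. Removing the root vertex, we write
$\rho_y=\mu\circ D_y$, where $D_y$ is a linear combination of forests
with $n$ roots and $N_y$ leaves. Let $A:=\bigoplus_a\calP(a)$ be the
free $\calP$-algebra on one generator. We call $a$ the {\em length\/}
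of the elements of $A_a:=\calP(a)$, and grade tensor powers of $A$ by
the total length. The $D_y$ define a length-preserving map
\begin{equation}
\label{e:D}
D:\bigoplus_{y\in Y}A^{\ot N_y}\longrightarrow A^{\ot n}.
\end{equation}

\begin{lemma}
\label{l:root}
For $a\ge2$, the multiplication $\mu$ identifies $A_a$ with the cokernel
of $D$ in length $a$. The family $(\rho_y)$ is inert if and only if $D$
is injective.
\end{lemma}

\begin{proof}
Put $K:=\bigoplus_a\Gamma(\mu,\nu)(a)$. Sorting trees by the label of
the root vertex shows that $K_a$ is, for $a\ge2$, the mapping cone of
the length $a$ part of $\bigoplus_yK^{\ot N_y}\to K^{\ot n}$. Since
$H_0(K)=A$, this gives the first claim. The cone involves only the
complexes $K_b$ with $b<a$. If these have no homology in positive
degrees, then $H_1(K_a)$ is the kernel of $D$ in length $a$, and
$H_d(K_a)=0$ for $d\ge2$. The second claim follows by induction.
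\end{proof}

The coproduct $\calO'\sqcup\calO''$ of dg-operads is a direct sum of
tensor products of their components of arities $\ge2$. The sum is
indexed by trees whose vertices have two colors, with adjacent vertices
colored differently. Homology therefore commutes with coproducts. In
the next statement we regard each $y\in Y$ as an operation of arity
$N_y$ and degree $0$.

\begin{proposition}
\label{p:subst}
Let $(\rho_y)_{y\in Y}$ be inert in $\Gamma(X)$, and put
$\calP_0:=\Gamma(X)/(\rho_y)$. Let $(\Gamma(Y,Z),\pa)$ be a dg-operad,
with the generators $Z$ in positive degrees, whose homology $\calQ$ is
concentrated in degree $0$. Define $(\Gamma(X,Z),\pa)$ by substituting
$\rho_y$ for $y$ in the differential.

Then the homology $\calP$ of $\Gamma(X,Z)$ is concentrated in degree
$0$, and $\calQ\to\calP$ is injective. Moreover, $\calP$ has an
increasing operad filtration, finite in each arity, with
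\[
{\rm gr}\,\calP\cong\calP_0\sqcup\calQ.
\]
An element of $\Gamma(X)(a)$ lies in filtration $a-1$, and its class in
${\rm gr}_{a-1}\calP$ is its image in $\calP_0$.
\end{proposition}

\begin{proof}
Let $\calO:=\Gamma(X,Y,\nu,Z)$, with $\pa\nu_y=\rho_y-y$ and with the
original differential on $Z$. Define $\pi:\calO\to\Gamma(X,Z)$ by
$y\mapsto\rho_y$ and $\nu_y\mapsto0$. Filter both sides by the total
degree of the vertices labelled by $Z$. The associated graded map is
the coproduct of the identity of $(\Gamma(Z),0)$ with the projection
\[
\Gamma(X,Y,\nu)=\Gamma(X)\sqcup\Gamma(\nu,\pa\nu)\longrightarrow\Gamma(X).
\]
Hence $\pi$ is a homology isomorphism.

Now filter $\calO$ by the sum of the numbers $({\rm arity}-1)$ over the
vertices labelled by $X$ or $\nu$. The term $-y$ of $\pa\nu_y$ lowers
this sum, and all other terms of the differential preserve it. The
associated graded dg-operad is thus
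$\Gamma(X,\nu)\sqcup\Gamma(Y,Z)$ with $\pa\nu_y=\rho_y$. Its homology is
$\calP_0\sqcup\calQ$, concentrated in degree $0$, so the spectral
sequence collapses. All claims follow, $\calQ$ being the $0$th term of
the filtration of $\calP$.
\end{proof}

In particular, the substitution $y\mapsto\rho_y$ takes inert families
in $\Gamma(Y)$ to inert families in $\Gamma(X)$. We will apply this to
the following monomials. For a word $v=i_1\cdots i_k$ in the letters
$1,2,3,4$, put
$[v]:=y_{i_1}\circ_1\cdots\circ_1y_{i_k}\in\Gamma(y_1,y_2,y_3,y_4)$.

\begin{lemma}
\label{l:words}
Every family of monomials $[1v4]$, where the $v$ are distinct words in
the letters $2$ and $3$, is inert.
\end{lemma}

\begin{proof}
Suppose that two occurrences of such monomials in a tree share a
vertex. Then they lie on the same maximal chain of first inputs. Each
of them runs from the nearest preceding $1$ to the nearest following
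$4$, so they coincide. Thus distinct occurrences are disjoint.

The complex $\Gamma(y_1,\dots,y_4,\nu)$ splits into summands indexed by
the trees $T$ obtained by replacing each $\nu$ by its boundary. A basis
of the summand of $T$ is given by all sets of occurrences in $T$. The
summand is therefore a tensor product of acyclic complexes
$\bfk\to\bfk$, one for each occurrence. If there is no occurrence, it
is $\bfk$ in degree $0$.
\end{proof}

\section{Thompson's group and messages on binary trees}
\label{s:codes}

In this section all trees are binary, and the trivial tree with one
leaf is allowed. If $S$ has $\ell$ leaves and $x=(x_1,\dots,x_\ell)$ is
a tuple of trees, then $S(x)$ denotes the result of grafting. We write
$\comb_p$ for the right comb with $p$ leaves.

Elements of Thompson's group $F$ are represented by pairs $[S,T]$ of
trees with the same number of leaves, where
\[
[S(x),T(x)]=[S,T]\quad\mbox{and}\quad[S,T][T,U]=[S,U],
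\]
see~\cite{CFP}. The only deep result that we quote is the following
theorem of OpenAI~\cite{OAI}. Other accounts of the proof are given
in~\cite{KL,J}.

\begin{theorem}
\label{t:F}
The group $F$ is not amenable, i.e.~there is no left invariant mean on
the space of bounded real functions on $F$.
\end{theorem}

We use it through the next proposition. The tree $W_{s,\omega}$ records
a message $s$, together with the random choice $\omega$ made in writing
it.

\begin{proposition}
\label{p:code}
There is a constant $C$ with the following property. For every
sufficiently large $n$ and every set $\calM$ with $\card(\calM)\le n^6$,
there exist
\begin{itemize}
\item[--] a finite nonempty set $\Omega$ and an integer $L$ with
$2\le L\le C\log^2n$,
\item[--] trees $W_{s,\omega}$ with $L$ leaves, for $s\in\calM$ and
$\omega\in\Omega$, and
\item[--] a partially defined map $\code$ from trees to
$\calM\times\Omega$,
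\end{itemize}
such that, for each $L$-tuple $x$ of trees, all $\omega\in\Omega$
outside a subset of proportion at most $n^{-6}$ satisfy
\begin{equation}
\label{e:code}
\code\big(W_{s,\omega}(x)\big)=(s,\omega)\ \mbox{ for all }s\in\calM.
\end{equation}
\end{proposition}

We first show how to write a single sign with a small advantage over
guessing.

\begin{lemma}
\label{l:sign}
There are $R\ge1$, a bounded real function $H$ on trees, and trees
$G^e_r$ for $e=\pm1$ and $1\le r\le R$, all with the same number $L_1$
of leaves, such that
\[
\frac eR\sum_{r=1}^RH\big(G^e_r(x)\big)\ge\frac12
\]
for both signs $e$ and every $L_1$-tuple $x$ of trees.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:F} and Dixmier's criterion, there are
$g_1,\dots,g_q\in F$ and bounded real functions $f_1,\dots,f_q$ on $F$
with
\[
\sum_{j=1}^q\big(f_j(g_jg)-f_j(g)\big)\ge1\ \mbox{ for all }g\in F.
\]
Indeed, otherwise every function in the linear span of such differences
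would have non-negative supremum. The zero functional on this span
would extend, by the Hahn--Banach theorem, to a functional dominated by
the supremum. That functional would be an invariant mean.

Passing to a common refinement, write $g_j=[S_j,S_0]$, where all the
trees $S_0,\dots,S_q$ have $\ell$ leaves. For a tree $T$ with $p$ leaves
put $h_j(T):=f_j([T,\comb_p])$. We have
$[S_j(x),\comb_p]=g_j[S_0(x),\comb_p]$, and therefore
\begin{equation}
\label{e:dix}
\sum_{j=1}^q\big(h_j(S_j(x))-h_j(S_0(x))\big)\ge1
\end{equation}
for all $\ell$-tuples $x$. Let $K$ be a bound for all $|h_j|$, choose
an integer $R\ge16q^2K$, and define
\begin{align*}
G^{+1}_r&:=\comb_{2q+2}\big(\comb_{r\ell},\ S_1,\dots,S_q,\
S_0,\dots,S_0,\ \comb_{(R+1-r)\ell}\big),\\
G^{-1}_r&:=\comb_{2q+2}\big(\comb_{r\ell},\ S_0,\dots,S_0,\
S_1,\dots,S_q,\ \comb_{(R+1-r)\ell}\big),
\end{align*}
with $q$ copies of $S_0$ in each line. These trees have
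$L_1=(R+1+2q)\ell$ leaves. Put
\[
H(T):=\sum_{j=1}^q\big(h_j(T_j)-h_j(T_{q+j})\big)\ \mbox{ if }\
T=\comb_{2q+2}(T_0,\dots,T_{2q+1}),
\]
and $H(T):=0$ for all other trees. Cut $x$ into consecutive
$\ell$-tuples $x^1,x^2,\dots$. Then
\[
\sum_{r=1}^RH\big(G^{+1}_r(x)\big)=\sum_{j=1}^q\Big(\sum_{r=1}^R
h_j(S_j(x^{r+j}))-\sum_{r=1}^Rh_j(S_0(x^{r+q+j}))\Big).
\]
Replace $x^{r+j}$ and $x^{r+q+j}$ by $x^r$. This changes each of the
$2q$ inner sums by at most $4qK$. By~(\ref{e:dix}), the original
expression is therefore at least $R-8q^2K\ge R/2$. The same argument
applies to $G_r^{-1}$, with the opposite sign.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:code}]
Let $\Omega:=\{1,\dots,R\}^t$, with $t$ to be chosen below, and put
$G^e_\omega:=\comb_t(G^e_{\omega_1},\dots,G^e_{\omega_t})$. Define
$\chi(T):=+1$ if $T=\comb_t(T_1,\dots,T_t)$ with $\sum_iH(T_i)>0$, and
$\chi(T):=-1$ otherwise.

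Fix a tuple $x$, choose $\omega$ uniformly at random, and let
$T=G^e_\omega(x)$. The numbers $eH(T_i)$ are then independent bounded
random variables with expectations $\ge1/2$. By Hoeffding's
inequality~\cite{H}, there is $\kappa>0$, depending only on $\sup|H|$,
such that
\begin{equation}
\label{e:hoeff}
{\rm Prob}\big(\chi(G^e_\omega(x))\ne e\big)\le\exp(-\kappa t).
\end{equation}
Take $t:=\lceil7\kappa^{-1}\log n\rceil$ and
$b:=\lceil\log_2(n^6R^t)\rceil$. Both numbers are $O(\log n)$. Choose an
injection $(s,\omega)\mapsto(e_1,\dots,e_b)$ of $\calM\times\Omega$ into
$\{\pm1\}^b$, and put
\[
W_{s,\omega}:=\comb_b\big(G^{e_1}_\omega,\dots,G^{e_b}_\omega\big),
\qquad L:=btL_1.
\]
The same $\omega$ is used for all $b$ signs. For
$T=\comb_b(T_1,\dots,T_b)$, let $\code(T)$ be the preimage of
$(\chi(T_1),\dots,\chi(T_b))$, if it exists.

Given $x$, apply~(\ref{e:hoeff}) to both signs and to each of the $b$
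segments of $x$. We see that~(\ref{e:code}) fails with probability at
most $2bn^{-7}$, which is at most $n^{-6}$ for large $n$.
\end{proof}

\section{Inert relations for one operation -- the construction}
\label{s:construction}

The whole section is occupied by the proof of the following statement.

\begin{theorem}
\label{t:four}
There is $n_0$ such that, for each $n\ge n_0$, the free operad
$\Gamma(\mu)$ on one $n$-ary operation contains an inert family
$\rho_1,\rho_2,\rho_3,\rho_4$ with rational coefficients, whose weights
are $w,w-1,w,w$ for some $w$.
\end{theorem}

Homology commutes with extension of scalars, so we assume $\bfk=\bbQ$.
We must prove that the map~(\ref{e:D}) is injective, and there are two
obstacles. First, different terms of a relation, applied to different
arguments, may give the same tree. We overcome this by writing on each
term its own name. Second, a term may vanish because the relations
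apply at one of its inner vertices. We prevent this by attaching
randomly placed guards to the vertices.

\vskip.3em\noindent
{\bf The relations.} Let $h:=\lfloor(n-2)/4\rfloor$. Choose disjoint
intervals $\Delta_1<\Delta_2<\Delta_3<\Delta_4$ in $\{2,\dots,n-1\}$,
each with $h$ elements, and put
\[
\Delta:=\Delta_1\times\cdots\times\Delta_4,\qquad
I:=\{1,2,3,4\}\times\{1,\dots,n\}^2.
\]
Apply Proposition~\ref{p:code} to $\calM:=I\times\Delta$, which has at
most $n^6$ elements. Put
\[
\eta:=n^{-3},\qquad\xi:=2\big(n^{-6}+8Lh^{-3}\eta\big).
\]
Since $L=O(\log^2n)$, all sufficiently large $n$ satisfy
\begin{equation}
\label{e:large}
\frac{8L}h+n^{-6}\le\frac12,\qquad(1+4\eta)^{n^2}\le\frac32,\qquad
3n^2\xi\le\frac\eta2.
\end{equation}
We fix such an $n$.

For $\sigma\in I$, $\delta\in\Delta$ and $\omega\in\Omega$ we construct
an $n$-ary tree $T^\sigma_{\delta,\omega}$ as follows. Start with the
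binary tree $W_{(\sigma,\delta),\omega}$. Turn each of its vertices into
an $n$-ary {\em main\/} vertex, whose first and last inputs are the two
original ones. Then graft an $n$-corolla, called a {\em guard\/}, to the
inputs $\delta_1,\dots,\delta_4$ of every main vertex. We make one
exception, which serves only to adjust the weights. For
$\sigma=(2,1,1)$, we omit the fourth guard at the main vertex where the
paths from the first two original leaves meet.

Read from left to right, the leaves of $T^\sigma_{\delta,\omega}$
consist of the $L$ original leaves, separated by $L-1$ groups that we
call {\em gaps\/}. Each gap belongs to one main vertex. The positions of
the original leaves and of the gaps do not depend on $\delta$ and
$\omega$. Within a gap, the $c$th guard occupies $n$ consecutive
positions starting at
\begin{equation}
\label{e:guard}
\delta_c-1+(c-1)m.
\end{equation}
We now define the following elements of $\Gamma(\mu)$:
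\begin{align*}
\beta_\sigma&:=\frac1{\card(\Delta\times\Omega)}
\sum_{\delta,\omega}T^\sigma_{\delta,\omega},&&\sigma\in I,\\
\gamma_{u,i}&:=\mu\big(\beta_{(u,i,1)},\dots,\beta_{(u,i,n)}\big),
&&1\le u\le4,\ 2\le i\le n,\\
\rho_u&:=\mu\big(\beta_{(u,1,1)},\gamma_{u,2},\dots,\gamma_{u,n}\big),
&&1\le u\le4.
\end{align*}
The weights of the $\rho_u$ are as required, and each $\rho_u$ involves
at most $n^2$ of the operations $\beta_\sigma$.

\vskip.3em\noindent
{\bf Marked trees.} The {\em skeleton\/} $\sk(T)$ of an $n$-ary tree $T$
is the binary tree obtained by deleting, at each vertex, all branches
except the first and the last one. If
$\code(\sk(T))=((\sigma,\delta),\omega)$, we say that $T$ has the
{\em label\/} $\sigma$. A tree $T=\mu(T_1,\dots,T_n)$ is
\begin{itemize}
\item[--] a {\em $(u,i)$-piece\/}, for $2\le i\le n$, if $T_j$ has the
label $(u,i,j)$ for all $j$,
\item[--] {\em $u$-marked\/} if $T_1$ has the label $(u,1,1)$ and $T_i$
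is a $(u,i)$-piece for all $i\ge2$.
\end{itemize}
We speak simply of {\em pieces\/} and {\em marked\/} trees when the
indices do not matter. The label of $T_1$ shows that a tree has at most
one of all these properties. In particular, a piece is never marked.

\begin{lemma}
\label{l:windows}
Let $T_1,\dots,T_{h+m}$ be $n$-ary trees. Among the trees
$\mu(T_p,\dots,T_{p+m})$ with $1\le p\le h$, at most one is a piece and
at most one is marked.
\end{lemma}

\begin{proof}
Let $p<p'$. The tree $T_{p'+1}$ is the second branch of the $p'$th tree
and the $j$th branch of the $p$th tree, where $2<j=p'-p+2\le n$. If both
trees were pieces, $T_{p'+1}$ would have two different labels. If both
were marked, it would be a piece of two different kinds.
\end{proof}

\vskip.3em\noindent
{\bf Admissible bases.} Let $A$ be the free algebra on one generator
over $\Gamma(\mu)/(\rho_1,\dots,\rho_4)$. We will construct bases
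$\calB_a$ of the spaces $A_a$, and assign to each basis element $v$ an
$n$-ary tree $\sh(v)$, its {\em shape\/}. The number of leaves of
$\sh(v)$ need not equal the length of $v$.

The label of $v$ is, by definition, the label of its shape. A tuple
$(v_1,\dots,v_n)$ of basis elements is {\em marked\/} if the tree
$\mu(\sh(v_1),\dots,\sh(v_n))$ is marked. Tuples of basis elements form
bases of tensor powers of $A$. We denote by $\|\cdot\|$ the
$\ell^1$-norms in these bases, and also the corresponding operator
norms.

\begin{definition}
Bases with shapes are {\em admissible in length\/} $a\ge2$ if the
following conditions hold for $n$-tuples of total length $a$.
\begin{itemize}
\item[(i)] The multiplication maps the unmarked tuples injectively into
$\calB_a$, and for these tuples
$\sh(\mu(v_1,\dots,v_n))=\mu(\sh(v_1),\dots,\sh(v_n))$.
\item[(ii)] Each marked tuple satisfies $\|\mu(v_1,\dots,v_n)\|\le\eta$.
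\end{itemize}
\end{definition}

Assume that bases have been constructed, and are admissible, in all
lengths $<a$. The multiplication then has norm $\le1$ in these lengths.

Let $z$ be a tuple of basis elements of total length $<a$, and let $T$
be a tree with the corresponding number of leaves. We call $T$
{\em clean\/} on $z$ if no vertex of $T$ is the root of a marked subtree
of $T(\sh(z))$. In this case (i) shows that $T(z)$ is a basis element of
shape $T(\sh(z))$. It also shows that distinct tuples on which $T$ is
clean give distinct elements. On the other hand,
\begin{equation}
\label{e:unclean}
\|T(z)\|\le\eta\ \mbox{ if $T$ is not clean on $z$.}
\end{equation}
To see this, apply (ii) at a marked vertex of $T$ farthest from the
root, and use $\|\mu\|\le1$ at the other vertices.

A basis element $v$ is {\em legible\/}, with the {\em source\/}
$(\sigma,z)$, if there are $\delta$ and $\omega$ such that
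\begin{equation}
\label{e:legible}
T^\sigma_{\delta,\omega}\mbox{ is clean on }z,\qquad
v=T^\sigma_{\delta,\omega}(z),\qquad
\code(\sk(\sh(v)))=((\sigma,\delta),\omega).
\end{equation}
Such a $v$ has the label $\sigma$. It determines $\sigma$, $\delta$ and
$\omega$, and hence also $z$. So {\em the source of a legible element is
unique\/}.

\begin{lemma}
\label{l:block}
Let $\sigma\in I$, and let $z$ be a tuple of basis elements of total
length $<a$ to which $\beta_\sigma$ can be applied. Then there is a
rational number $p\in[\frac12,1]$ such that
\[
p^{-1}\beta_\sigma(z)=g+e,
\]
where $g$ is a convex combination of legible elements with the source
$(\sigma,z)$, and $\|e\|\le4\eta$. The part of $p^{-1}\beta_\sigma(z)$
supported on basis elements that do not have the label $\sigma$ has norm
at most $\xi$.
\end{lemma}

\begin{proof}
Choose $(\delta,\omega)$ uniformly at random, and write
$T=T^\sigma_{\delta,\omega}$. Let $x$ be the tuple of the skeletons of
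the shapes of those entries of $z$ that sit at the original leaves. It
does not depend on $\delta$ and $\omega$, and
\[
\sk\big(T(\sh(z))\big)=W_{(\sigma,\delta),\omega}(x).
\]
Call $\omega$ {\em bad\/} if~(\ref{e:code}) fails for this $x$. This has
probability at most $n^{-6}$.

Say that a guard {\em fails\/} if it is the root of a piece or of a
marked subtree of $T(\sh(z))$. By~(\ref{e:guard}), the failure of the
$c$th guard of a given gap depends only on $\delta_c$. By
Lemma~\ref{l:windows}, it has probability at most $2/h$. Guards sit at
inputs $\ge2$, where a marked vertex must have pieces. Hence a main
vertex with at least one non-failing guard is unmarked, whatever its
other branches are.

In particular, $T$ is clean on $z$ if no guard fails. Let $p$ be the
probability that $T$ is clean and $\omega$ is not bad. Then
$p\ge1-8L/h-n^{-6}\ge1/2$, and all these pairs $(\delta,\omega)$
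satisfy~(\ref{e:legible}) with $v=T(z)$. Let $g$ be the average of
$T(z)$ over them. Among the remaining pairs, the unclean ones contribute
to $\beta_\sigma(z)$ a vector of norm $\le\eta$, by~(\ref{e:unclean}).
The clean ones contribute a vector of norm $\le n^{-6}$. Thus
$\|e\|\le2(\eta+n^{-6})\le4\eta$.

For the last claim, suppose first that $\omega$ is not bad and that
every gap has a non-failing guard. Expand the values of the failing
guards in the basis. In each resulting term all main vertices are
unmarked. By (i), this term is a multiple of a basis element whose shape
has the skeleton $W_{(\sigma,\delta),\omega}(x)$, so its label is
$\sigma$.

Suppose next that $\omega$ is not bad, but that all guards of some gap
fail. Each gap has at least three guards, which fail independently, so
this has probability at most $L(2/h)^3$. In this case either $T$ is
clean and $T(z)$ has the label $\sigma$, or $\|T(z)\|\le\eta$.

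Finally, $\|T(z)\|\le1$ when $\omega$ is bad. The part in question
therefore has norm at most $p^{-1}(8Lh^{-3}\eta+n^{-6})\le\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:four}]
We construct admissible bases by induction on the length $a$, and prove
at the same time that the map $D$ of~(\ref{e:D}) is injective in length
$a$. By Lemma~\ref{l:root}, this gives the theorem. The basis $\calB_1$
consists of the generator, with the trivial tree as its shape.

Let $a\ge2$, and denote by $D:U\to V$ the length $a$ part
of~(\ref{e:D}). Both spaces are finite-dimensional. They are built from
the $A_b$ with $b<a$, and all multiplications occurring in $D$ take
place in lengths $<a$. The basis of $U$ consists of pairs $(u,z)$, where
$z$ is a tuple of basis elements to which $\rho_u$ can be applied. Write
$V=V'\oplus V''$, where $V'$ is spanned by the unmarked tuples and $V''$
by the marked ones. Let $\pr'$ be the projection to $V'$.

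{\em Step 1: estimates.} The vector $D(u,z)$ is obtained by applying at
most $n^2$ operations $\beta_\sigma$ to consecutive segments of $z$,
followed by the map $\id\ot\mu^{\ot m}$ of norm $\le1$. Let
$\widetilde D(u,z)$ be $D(u,z)$ divided by the product of the
corresponding numbers $p$ of Lemma~\ref{l:block}. Then $\widetilde D$ is
the composition of $D$ with an invertible diagonal map of $U$.

Let $G(u,z)$ be the summand of $\widetilde D(u,z)$ in which we take the
part $g$ of every factor. By Lemma~\ref{l:block} and~(\ref{e:large}),
\begin{equation}
\label{e:DG}
\|\widetilde D-G\|\le(1+4\eta)^{n^2}-1\le\textstyle\frac12.
\end{equation}
The shapes of basis elements with the labels $(u,i,1),\dots,(u,i,n)$
form a $(u,i)$-piece, which is unmarked. By (i), their product is a
basis element whose shape is this piece. Consequently, every term of
$\widetilde D(u,z)$ in which all the factors have their proper labels is
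a multiple of a $u$-marked tuple. Each of the other terms has a factor
without the proper label, so
\begin{equation}
\label{e:leak}
\|\pr'\widetilde D\|\le n^2\xi\,(1+4\eta)^{n^2}\le
\textstyle\frac32\,n^2\xi.
\end{equation}

{\em Step 2: injectivity.} The vector $G(u,z)$ is a convex combination
of $u$-marked tuples. Each of them determines $u$. By the injectivity in
(i), it also determines the legible elements from which it was formed.
Their sources determine $z$. We can therefore define $\Lambda:V\to U$ by
sending the tuples that occur in $G(u,z)$ to $(u,z)$, and all other
tuples to zero. Then
\[
\|\Lambda\|\le1,\qquad\Lambda(V')=0,\qquad\Lambda G=\id.
\]
By~(\ref{e:DG}), $\|\Lambda\widetilde D-\id\|\le\frac12$. So
$\Lambda\widetilde D$ is invertible and
$\|(\Lambda\widetilde D)^{-1}\|\le2$. In particular, $D$ is injective in
length $a$.

{\em Step 3: the new basis.} The map
$\Pi:=\widetilde D(\Lambda\widetilde D)^{-1}\Lambda$ is a projection of
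$V$ onto the image of $D$. Its kernel is
$\ker\Lambda=V'\oplus V_0$, where $V_0:=V''\cap\ker\Lambda$. By
Lemma~\ref{l:root}, the multiplication restricts to an isomorphism
\[
\mu:V'\oplus V_0\stackrel\cong\longrightarrow A_a.
\]
For a marked tuple $y$ we have $\mu(y)=\mu(y-\Pi y)$, and
\[
y-\Pi y=-\pr'\Pi y+y_0\ \mbox{ for some }y_0\in V_0.
\]
By~(\ref{e:leak}) and~(\ref{e:large}),
$\|\pr'\Pi y\|\le3n^2\xi\le\eta/2$.

Choose a basis of $V_0$. After multiplying its elements by a large
number, we may assume that each of the finitely many vectors $y_0$ has
$\ell^1$-norm $\le\eta/2$ in this basis. Let $\calB_a$ consist of the
products of the unmarked tuples, with the shapes prescribed by (i), and
of the images of the chosen basis of $V_0$, with trivial shapes.
Condition (i) then holds by construction. Condition (ii) holds since
$\|\mu(y)\|\le\eta/2+\eta/2$. This completes the induction.
\end{proof}

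\section{Minimal models of operads with one operation}
\label{s:models}

In this section $n\ge n_0$, and $\mu$ is an $n$-ary operation. A family
of elements of $\Gamma(\mu)$ of given weights is {\em generic\/} if
their coefficients at all trees of these weights are algebraically
independent over $\bbQ$.

\begin{theorem}
\label{t:generic}
For each $r\ge1$ there is $w_0=w_0(n,r)$ such that, for arbitrary
$w_1,\dots,w_r\ge w_0$, the operad $\Gamma(\mu)$ contains an inert
family $\tau_1,\dots,\tau_r$ of weights $w_1,\dots,w_r$ with rational
coefficients. Every generic family of these weights is inert as well.
In both cases, $\calP=\Gamma(\mu)/(\tau_1,\dots,\tau_r)$ has the minimal
model
\[
\big(\Gamma(\mu,\nu_1,\dots,\nu_r),\pa\big),\qquad\pa\nu_i=\tau_i,
\]
and $g_\calP(t)$ is the compositional inverse of
\[
t-t^n+t^{w_1m+1}+\cdots+t^{w_rm+1}.
\]
\end{theorem}

\begin{proof}
Substitute the relations $\rho_1,\dots,\rho_4$ of Theorem~\ref{t:four}
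into the monomials of Lemma~\ref{l:words}. By
Proposition~\ref{p:subst}, we obtain inert families. If $v$ has $i$
letters $2$ and $j$ letters $3$, the image of $[1v4]$ has weight
$2w+i(w-1)+jw$. Every sufficiently large integer has this form with
$i,j\ge r$, and is thus the weight for at least $r$ different words.
This proves the first claim.

The differential of $\Gamma(\mu,\nu)$ depends linearly on the
coefficients of the relations. The vanishing of its homology in a given
arity and degree is therefore a Zariski open condition defined over
$\bbQ$. In positive degrees this condition is nonempty by the first
claim, so every generic family satisfies it.

Finally, Lemma~\ref{l:root} gives
$g_\calP=t+g_\calP^n-\sum_ig_\calP^{w_im+1}$.
\end{proof}

\begin{remark}
Let $r=1$ and $N=w_1m+1$. The deformation complex of a
$\calP$-algebra $(V,\mu)$, defined from the minimal model as
in~\cite[Section~5]{MR}, then has only three terms:
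\[
{\it Hom}(V,V)\longrightarrow{\it Hom}(V^{\ot n},V)\longrightarrow
{\it Hom}(V^{\ot N},V).
\]
The second map is the linearization of the relation.
\end{remark}

An operad with one $n$-ary generator has small components in low
arities, so an embedding theorem must allow the arities to be stretched.
For an operad $\calO$ and $M\ge1$, define the operad $\calO_{(M)}$ by
\[
\calO_{(M)}(a):=\calO\big(1+(a-1)M\big),
\]
its $i$th composition being the composition $\circ_{1+(i-1)M}$ of
$\calO$. In other words, we compose only at the inputs whose numbers are
congruent to $1$ modulo $M$. We call these inputs {\em principal\/}.

\begin{theorem}
\label{t:universal}
Let $\calQ$ be an arbitrary finitely generated operad. For every
sufficiently large multiple $M$ of $n-1$, there exist an operad $\calP$
generated by one $n$-ary operation and an injective morphism
$\calQ\to\calP_{(M)}$ such that
\[
E^\calP_d\big(1+(a-1)M\big)\cong E^\calQ_d(a)\
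\mbox{ for all }d\ge1,\ a\ge2.
\]
Apart from these generators and $\mu$, the minimal model of $\calP$ has
no others.
\end{theorem}

\begin{proof}
Let $(\Gamma(Y,Z),\pa)$ be the minimal model of $\calQ$, where $Y$ is
finite and in degree $0$, and $Z$ is in positive degrees. Replace each
generator $x$ of arity $a$ by a generator $x'$ of the same degree and of
arity $1+(a-1)M$. The assignment $x\mapsto x'$ defines an injective
morphism
\[
\iota:\Gamma(Y,Z)\longrightarrow\Gamma(Y',Z')_{(M)}.
\]
Its image is spanned by the trees whose internal edges are all attached
at principal inputs. Put $\pa x':=\iota(\pa x)$. Then $\iota$ commutes
with $\pa$, hence $\pa^2=0$.

Cut a tree of $\Gamma(Y',Z')$ along the internal edges attached at
non-principal inputs of vertices. The components lie in the image of
$\iota$. The non-principal inputs of the vertices of a component are
precisely its leaves with numbers not congruent to $1$ modulo $M$, and
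the differential acts on each component separately. So the complex
$\Gamma(Y',Z')$ is a direct sum of tensor products of complexes
$\Gamma(Y,Z)(b)$, and the image of $\iota$ is a direct summand. Its
homology $\calQ'$ is thus concentrated in degree $0$, and
$\calQ\to\calQ'_{(M)}$ is injective.

If $M$ is a large multiple of $m$, Theorem~\ref{t:generic} provides an
inert family in $\Gamma(\mu)$ whose members have the same arities as the
elements of $Y'$. Proposition~\ref{p:subst} gives a dg-operad
$(\Gamma(\mu,Z'),\pa)$ whose homology $\calP$ is concentrated in degree
$0$ and contains $\calQ'$. Its differential is decomposable, so it is
the minimal model of $\calP$.
\end{proof}

\begin{corollary}
For each $d\ge1$ there is an operad with one $n$-ary generator whose
minimal model has finitely many generators, the highest of them in
degree $d$.
\end{corollary}

\begin{proof}
Let $\calQ$ have binary generators $y_0,\dots,y_d$ and the relations
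$y_{i-1}\circ_1y_i=0$. A quadratic monomial operad is Koszul~\cite{Ho}.
The generators of the minimal model of $\calQ$ therefore correspond to
the chains $y_i\circ_1y_{i+1}\circ_1\cdots\circ_1y_j$, placed in degree
$j-i$. Apply Theorem~\ref{t:universal}.
\end{proof}

\section{The necessity of Thompson's group}
\label{s:converse}

We now show that the use of Theorem~\ref{t:F} cannot be avoided.

\begin{theorem}
\label{t:equiv}
The following statements are equivalent, by an argument that does not
use Theorem~\ref{t:F}.
\begin{itemize}
\item[(a)] Thompson's group $F$ is not amenable.
\item[(b)] The conclusions of Theorems~\ref{t:generic}
and~\ref{t:universal} hold for all sufficiently large $n$.
\item[(c)] For some $n\ge2$, there is a non-free operad with one $n$-ary
generator whose minimal model has generators only in degrees $0$ and
$1$.
\end{itemize}
\end{theorem}

\begin{proof}
The previous sections derive (b) from (a). Either conclusion in (b)
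implies (c); in the case of Theorem~\ref{t:universal}, take
$\calQ=\Gamma(y_0,y_1)/(y_0\circ_1y_1)$.

Assume (c). Let $\calP$ be defined by a nonempty inert family
$(\rho_y)_{y\in Y}$, and let $\mu\circ D$ be one of its members, of arity
$N$. Put $p:=N-m\ge2$ and $N':=2N-n$. For an algebra $B$ with an $n$-ary
multiplication, consider the maps
\[
D_i:=\id^{\ot i-1}\ot D\ot\id^{\ot p-i}:B^{\ot N'}\to B^{\ot N},
\qquad1\le i\le p,
\]
and define $\Phi_B:(B^{\ot N'})^{\oplus p}\to(B^{\ot N})^{\oplus p-1}$ by
\[
\Phi_B(u_1,\dots,u_p):=(D_1u_1-D_2u_2,\ \dots,\ D_{p-1}u_{p-1}-D_pu_p).
\]

{\em Step 1: $\Phi_B$ is injective if $B$ is a free $\calP$-algebra.} If
$B$ is free on a space $V$, the map $D:B^{\ot N}\to B^{\ot n}$ is
obtained from a restriction of~(\ref{e:D}) by tensoring its length $a$
part with $V^{\ot a}$. So $D$ is injective by Lemma~\ref{l:root}, and so
are the $D_i$.

Suppose that $z=D_iu_i$ for all $i$. Since $\mu\circ D=0$ on $B$, the
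element $z$ is annihilated by all maps
$\id^{\ot i-1}\ot\mu\ot\id^{\ot p-i}$. Each forest occurring in $D$ has
at least one vertex, and hence factors through one of these maps. Thus
$Dz=0$. It follows that $z=0$ and that all $u_i$ vanish.

{\em Step 2: $\Phi_B$ is injective for $B=\bigoplus_a\Gamma(\mu)(a)$.}
Proposition~\ref{p:subst} with $Z=\emptyset$ gives a filtration of $B$,
finite in each length, with
\[
{\rm gr}\,B=\bigoplus_a\big(\calP\sqcup\Gamma(Y)\big)(a).
\]
This is a free $\calP$-algebra. Its generators are the trivial tree and
the trees whose root vertex belongs to $\Gamma(Y)$. The map $\Phi_B$
raises the filtration by at most $N-n$ and induces $\Phi_{{\rm gr}B}$.
The latter is injective by Step~1, so $\Phi_B$ is injective too.

{\em Step 3: counting.} For $B$ as in Step~2, the forests with $k$ roots
form a basis of $B^{\ot k}$. A forest with $k$ roots and $a$ leaves
describes an $n$-adic subdivision of $[0,k]$. Identify it with the
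piecewise linear homeomorphism $[0,a]\to[0,k]$ that maps the unit
intervals affinely to the parts of this subdivision. Grafting then
becomes composition.

Any two forests with the same number of roots have a common refinement.
Therefore the homeomorphisms $U'U^{-1}$, where $U$ and $U'$ are forests
with $N'$ roots and equally many leaves, form a group $G$. Since
$N'\equiv1$ modulo $m$, there is a tree with $N'$ leaves. Conjugation by
this tree identifies $G$ with the group of pairs of $n$-ary trees. That
group embeds into $F$, by replacing each vertex by a fixed binary tree
with $n$ leaves.

Suppose that $F$ is amenable, so that $G$ is amenable. Let $\calS$ be
the finite set of forests with $N$ roots and $N'$ leaves, and fix
$S_0\in\calS$. We have $S_0^{-1}\calS\subset G$. F\o lner's criterion
gives a finite nonempty set $J\subset G$ such that
\[
(p-1)\,\card(\calS J)=(p-1)\,\card(S_0^{-1}\calS J)<p\,\card(J).
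\]
Choose a forest $U$ with $N'$ roots, so fine that $gU$ is a forest for
each $g\in J$. Then $\Phi_B$ maps $p$ copies of the span of $JU$ into
$p-1$ copies of the span of $\calS JU$. The target has smaller dimension
than the source, which contradicts Step~2.
\end{proof}

Step 2 shows, in particular, that a monomial is never inert, because
the forests $D_i$ then have a common refinement. The mechanism of Step~1
also gives a short proof of the non-Koszulness theorem of~\cite{DMR}.

\begin{example}
Let $\calP$ be defined by $\sum_i\mu\circ_i\mu=0$. Its Koszul dual
vanishes in weights $\ge3$, see~\cite[Section~4]{MR}, so $\calP$ can be
Koszul only if this relation is inert.

Let $A$ be the free $\calP$-algebra on one generator. Extend $\mu$ to a
coderivation $\theta$ of degree $0$ of the tensor coalgebra of $A$, and
let $\pr$ be the projection to $A$. The relation says that
$\pr\,\theta^2=0$. So $\exp(t\theta)$ is a coalgebra automorphism whose
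projection to $A$ is $\id+t\mu$. Its component
$A^{\ot n^2}\to A^{\ot n}$ gives $\theta^n=n!\,\mu^{\ot n}$ on
$A^{\ot n^2}$, and therefore
\[
n!\,\mu(\mu,\dots,\mu)=\pr\,\theta^{n+1}=0.
\]
The nonzero element $\mu^{\ot2n-1}\in A^{\ot2n-1}$ thus lies in the
kernel of $D$. By Lemma~\ref{l:root}, the relation is not inert.
\end{example}

\section{Open problems}
\label{s:open}

The main question that we could not answer is whether a generic
quadratic relation $\sum_ia_i\,\mu\circ_i\mu$ is inert for $n\ge8$, or at
least for large $n$. It would define a Koszul operad whose Poincar\'e
series is the inverse of $t-t^n+t^{2n-1}$. By Theorem~\ref{t:equiv}, a
positive answer for a single $n$ would imply the non-amenability of $F$.
Our method does not apply, since a tree with two vertices has no room
for the messages of Section~\ref{s:codes}.

The second problem is to determine the least possible $n_0$. We do not
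know whether Theorems~\ref{t:generic} and~\ref{t:universal} hold for a
binary operation. We needed a large arity to have many possible
positions for each guard.

Finally, the norm estimates of Section~\ref{s:construction} require
characteristic zero, while the implication (c)$\Rightarrow$(a) of
Theorem~\ref{t:equiv} holds over any field. We do not know whether inert
relations for one operation exist in positive characteristic.

\begin{thebibliography}{99}

\bibitem{A}
D.~Anick, Non-commutative graded algebras and their Hilbert series,
{\em J. Algebra\/} 78 (1982), 120--140.

\bibitem{B}
L.~Bartholdi, Amenability of groups is characterized by Myhill's
theorem, with an appendix by D.~Kielak, {\em J. Eur. Math. Soc.\/} 21
(2019), 3191--3197.

\bibitem{BGIKS}
R.~Berinde, A.~Gilbert, P.~Indyk, H.~Karloff and M.~Strauss, Combining
geometry and combinatorics: a unified approach to sparse signal
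recovery, {\em Proc. 46th Allerton Conference\/} (2008), 798--805.

\bibitem{CFP}
J.W.~Cannon, W.J.~Floyd and W.R.~Parry, Introductory notes on Richard
Thompson's groups, {\em Enseign. Math.\/} 42 (1996), 215--256.

\bibitem{DMR}
V.~Dotsenko, M.~Markl and E.~Remm, Non-Koszulness of operads and
positivity of Poincar\'e series, arXiv:1604.08580.

\bibitem{HL}
S.~Halperin and J.-M.~Lemaire, Suites inertes dans les alg\`ebres de Lie
gradu\'ees, {\em Math. Scand.\/} 61 (1987), 39--67.

\bibitem{H}
W.~Hoeffding, Probability inequalities for sums of bounded random
variables, {\em J. Amer. Statist. Assoc.\/} 58 (1963), 13--30.

\bibitem{Ho}
E.~Hoffbeck, A Poincar\'e--Birkhoff--Witt criterion for Koszul operads,
{\em Manuscripta Math.\/} 131 (2010), 87--110.

\bibitem{J}
K.~Juschenko, A note on non-amenability of Thompson's group $F$,
arXiv:2612.04474.

\bibitem{KP}
A.~Khoroshkin and D.~Piontkovski, On generating series of finitely
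presented operads, {\em J. Algebra\/} 426 (2015), 377--429.

\bibitem{KL}
S.-h.~Kim and Y.~Lodha, A note on the proof of nonamenability of $F$,
arXiv:2610.18360.

\bibitem{MR}
M.~Markl and E.~Remm, (Non-)Koszulness of operads for $n$-ary algebras,
galgalim and other curiosities, arXiv:0907.1505.

\bibitem{MSS}
M.~Markl, S.~Shnider and J.~Stasheff, {\em Operads in Algebra, Topology
and Physics\/}, Math. Surveys Monogr. 96, Amer. Math. Soc., 2002.

\bibitem{Mo}
J.T.~Moore, Amenability and Ramsey theory, {\em Fund. Math.\/} 220
(2013), 263--280.

\bibitem{OAI}
OpenAI, Thompson's group $F$ is nonamenable, OpenAI Math Release
preprint, 23 September 2026.

\bibitem{P}
D.~Piontkovski, On the Kurosh problem in varieties of algebras,
{\em J. Math. Sci.\/} 163 (2009), 743--750.

\end{thebibliography}

\end{document}
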